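\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of well-posedness for the fifth-order\\
KP-I equation in anisotropic Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a theorem of Li, Yan and Zhang, the fifth-order KP-I equation
\[
u_t+\partial_x^5u+\partial_x^{-1}\partial_y^2u+\tfrac12\partial_x(u^2)=0
\]
is locally well-posed in $H^{s_1,s_2}(\R^2)$ for $s_1>-\frac98$, $s_2\ge0$, and
globally well-posed in $H^{s_1,0}(\R^2)$ for $s_1>-\frac47$. We give a short proof
of both statements; the local argument works for $s_1>-\frac54$. The resonant
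interactions are controlled by the Cauchy--Schwarz inequality and the monotonicity
of one explicit function. The bilinear estimate and the almost conservation law
then follow from a single symmetric inequality by pointwise comparison of
multipliers. Only standard linear estimates are quoted.
\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{eq}
u_t+\partial_x^5u+\partial_x^{-1}\partial_y^2u+\tfrac12\partial_x(u^2)=0,
\qquad u(x,y,0)=u_0(x,y),
\end{equation}
with $u_0$ in an anisotropic Sobolev space $H^{s_1,s_2}(\R^2)$. The equation is a
fifth-order analogue of the Kadomtsev--Petviashvili model for long waves that
depend weakly on the transverse variable.

Saut and Tzvetkov \cite{ST} solved \eqref{eq} globally for data of finite energy,
and Li and Xiao \cite{LX} did so for data in $L^2$. Below $L^2$, local solutions in
$H^{s,0}$ were constructed by Guo, Huo and Fang \cite{GHF} for $s\ge-\frac34$, and
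global ones by Yan, Li, Huang and Duan \cite{YLHD} for $s>-\frac6{23}$. Li, Yan and
Zhang \cite{LYZ} lowered the two thresholds to $-\frac98$ and $-\frac47$. The second
number had been reached for the fifth-order KP-II equation by Isaza, L\'opez and
Mej\'{\i}a \cite{ILM}. More recently, Kinoshita, Sanwal and Schippa \cite{KSS}
obtained local well-posedness in $H^{s,0}$ in the whole subcritical range $s>-2$.

What separates KP-I from KP-II is that its resonant function, displayed in
\eqref{res} below, vanishes on a hypersurface. Near this set one needs a trilinear
estimate of the kind found by Ionescu, Kenig and Tataru \cite{IKT} for the
third-order equation. Two routes to such an estimate have been used for higher
dispersion. In \cite{LYZ} the argument of \cite{IKT} is adapted through a
decomposition into strips and a long series of changes of variables. The bilinear
and commutator estimates are then checked on seven and four frequency regions, with
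further subcases, some of which are taken from \cite{LX} and \cite{ILM}. Sanwal and
Schippa \cite{SS} instead deduce the trilinear estimate from the general nonlinear
Loomis--Whitney theorem of Kinoshita and Schippa \cite{KSch}. To apply it, one has to
arrange that three hypersurfaces are quantitatively transversal at every triple of
points. Nonlinear Loomis--Whitney theorems are also an ingredient of \cite{KSS}.

The purpose of this paper is to prove the theorems of \cite{LYZ} with neither
apparatus. Use $\xi$ and $\mu/\xi$ as frequency coordinates, and regard the largest
$x$-frequency as the sum of the other two. If one of the two summands is fixed, the
resonant sums lie on an increasing curve. If the other is fixed, they lie on a
decreasing curve. Two such curves meet at most once, and a lower bound for their
slopes, which is the one-line computation \eqref{mono}, is all the geometry we need.
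It yields the trilinear estimate on an entire dyadic block, with no finer
localization and no rescaling. We then sum over the blocks only once, in
Lemma~\ref{master}, and read off all the nonlinear estimates from the result.

Several ingredients are borrowed. The use of the Cauchy--Schwarz inequality along
the fibres of a convolution in Lemma~\ref{LW} is the idea of Koch and Steinerberger
\cite{KSt}. Coordinates based on $\mu/\xi$ appear in \cite{IKT}, and the
low-modulation bound that we recover is the one in \cite[Section 4]{SS}. The
Strichartz estimates are those of Hadac \cite{Hadac}. The global argument is the
$I$-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT1,CKSTT2},
with the same rescaling as in \cite{ILM,LYZ}.

We fix some notation. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. Constants may depend on the exponents involved. A hat
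denotes the Fourier transform, $\chi_J(t)$ is the indicator of a time interval $J$,
and
\[
\br{a}=\max(1,|a|),\qquad \phi(\xi,\mu)=\xi^5+\frac{\mu^2}{\xi},\qquad
\sigma=\tau+\phi(\xi,\mu),\qquad \widehat{W(t)u_0}=e^{-it\phi}\,\widehat{u_0}.
\]
The anisotropic Sobolev and Bourgain norms are
\[
\|u_0\|_{H^{s_1,s_2}}=\|\br{\xi}^{s_1}\br{\mu}^{s_2}\widehat{u_0}\|_{L^2(\R^2)},
\qquad
\|u\|_{X_b^{s_1,s_2}}=\|\br{\xi}^{s_1}\br{\mu}^{s_2}\br{\sigma}^b\hat u\|_{L^2(\R^3)}.
\]
We put $X_b=X_b^{0,0}$, and $X_b^{s_1,s_2}(J)$ is the space of restrictions to
$t\in J$, with the quotient norm. For $s<0$ and $K\ge1$, $I$ is the Fourier
multiplier with symbol
\[
m(\xi)=\br{\xi/K}^{s}.
\]
No implicit constant depends on $K$. A \emph{solution} on $[0,T]$ is a function
$u\in X_b^{s_1,s_2}([0,T])$ with
\begin{equation}\label{duh}
u(t)=W(t)u_0-\frac12\int_0^tW(t-t')\partial_x(u^2)(t')\,dt'.
\end{equation}
For rough $u$ the nonlinear term is given its meaning by Lemma~\ref{bil}.

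\begin{Theorem}[Local well-posedness]\label{T1}
Let $s_1>-\frac54$ and $s_2\ge0$. There is $b>\frac12$ with the following property.
For each $R>0$ there is $T>0$ such that, whenever $\|u_0\|_{H^{s_1,s_2}}\le R$,
problem \eqref{eq} has a unique solution
\[
u\in X_b^{s_1,s_2}([0,T])\subset C([0,T];H^{s_1,s_2}).
\]
The map $u_0\mapsto u$ is Lipschitz on this ball.
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.1]{LYZ}. The wider range is only a by-product; for
$s_2=0$ it is covered by \cite{KSS}. The hypothesis
$|\xi|^{-1}\widehat{u_0}\in\mathcal S'$ of \cite{LYZ} is not needed to solve
\eqref{duh}. A solution satisfies \eqref{eq} in the sense of distributions, with
$\partial_x^{-1}\partial_y^2u$ understood as the limit of its truncations to
$|\xi|>\epsilon$. Indeed, \eqref{duh} gives the truncated equation, and the other
three terms converge as $\epsilon\to0$.
\end{Remark}

\begin{Theorem}[Global well-posedness]\label{T2}
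Let $s_1>-\frac47$ and let $u_0\in H^{s_1,0}(\R^2)$ be real-valued. For every
$T>0$ the solution of Theorem~\ref{T1} extends to a unique solution in
$X_b^{s_1,0}([0,T])$, which depends continuously on $u_0$.
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1.2]{LYZ}, where the data are also understood to be real.
Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.
\end{Remark}

Section 2 recalls the linear theory. Section 3 contains the dyadic estimates, and
Section 4 sums them. The two theorems are proved in Sections 5 and 6.

\section{Preliminaries}

\begin{Lemma}\label{lin}
Let $0<\beta<\frac12<b<1$ and $J=[0,T]$ with $T\le1$. Then
$X_b(J)\subset C(J;L^2)$ and, uniformly in $T$,
\begin{gather}
\sup_{t\in J}\|u(t)\|_{L^2}+\|\chi_Ju\|_{X_\beta}\lesssim\|u\|_{X_b(J)},\qquad
\|W(t)u_0\|_{X_b(J)}\lesssim\|u_0\|_{L^2},\label{lin1}\\
\Big\|\int_0^tW(t-t')F(t')\,dt'\Big\|_{X_b(J)}\lesssim
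T^{1-\beta-b}\|F\|_{X_{-\beta}}\qquad\text{if } b<1-\beta.\label{lin2}
\end{gather}
\end{Lemma}

These are standard properties of the Sobolev spaces $H^b(\R_t;L^2)$, applied to
$W(-t)u(t)$; see \cite[Lemma 2.1]{GTV} and \cite[Section 2.6]{Tao}. The bound for
$\chi_Ju$ is the fact that indicators of intervals are uniformly bounded multipliers
on $H^\beta(\R)$ for $0<\beta<\frac12$. Multipliers in $(\xi,\mu)$ commute with all
the operations involved, so the lemma holds with the same constants when the weight
$\br{\xi}^{s_1}\br{\mu}^{s_2}$ or $m(\xi)$ is inserted.

For $N\in2^{\mathbb Z}$ and $L\in\{1,2,4,\dots\}$ let
\[
D_{N,L}=\{(\xi,\mu,\tau):\ N\le|\xi|<2N,\ L\le\br{\sigma}<2L\}.
\]
The next lemma is the dyadic form of the Strichartz estimate
\cite[Theorem 3.1]{Hadac}. We recall the usual proof.

\begin{Lemma}\label{str}
Let $2<p,q<\infty$ and $\frac1p+\frac1q=\frac12$. If $\hat u$ is supported in
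$D_{N,L}$, then
\[
\|u\|_{L_t^pL_{xy}^q}\lesssim N^{-1/p}L^{1/2}\|u\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
Let $\Pi_N$ be the projection onto $N\le|\xi|<2N$. After the Gaussian integration in
$\mu$, the kernel of $W(t)\Pi_N$ is bounded by
\[
C|t|^{-1/2}\Big|\int_N^{2N}\xi^{1/2}e^{i(x+y^2/(4t))\xi-it\xi^5}\,d\xi\Big|
\lesssim|t|^{-1/2}N^{1/2}(|t|N^3)^{-1/2}=(N|t|)^{-1},
\]
by van der Corput's lemma. Interpolation with the $L^2$ bound gives
$\|W(t)\Pi_N\|_{L^{q'}\to L^q}\lesssim(N|t|)^{-2/p}$. The $TT^*$ argument and the
Hardy--Littlewood--Sobolev inequality then give
$\|W(t)\Pi_Ng\|_{L^p_tL^q_{xy}}\lesssim N^{-1/p}\|g\|_{L^2}$. Finally write
$u=c\int_{|\sigma|<2L}e^{it\sigma}W(t)g_\sigma\,d\sigma$ with
$\widehat{g_\sigma}(\xi,\mu)=\hat u(\xi,\mu,\sigma-\phi(\xi,\mu))$, and use the
Minkowski and Cauchy--Schwarz inequalities in $\sigma$.
\end{proof}

\section{$L^2$-bilinear estimates}

We begin with an inequality of Loomis--Whitney type whose only hypothesis is
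monotonicity.

\begin{Lemma}\label{LW}
Let $E\subset\R^2$ be a product of two intervals. Let $h_1,h_2\in C^1(E)$ be real
functions with $\partial_{\xi_2}h_1\ge\kappa$ and $\partial_{\xi_1}h_2\ge\kappa$,
where $\kappa>0$. Then for nonnegative $g_1,g_2,g_3\in L^2(\R^2)$,
\[
\int_E\int_\R g_1(\xi_1,v-h_1)\,g_2(\xi_2,v+h_2)\,g_3(\xi_1+\xi_2,v)\,
dv\,d\xi_1d\xi_2\le(2\kappa)^{-1/2}\prod_{j=1}^3\|g_j\|_{L^2}.
\]
\end{Lemma}

\begin{proof}
All integrals below are restricted to the set where the arguments of $h_1$ and $h_2$
lie in $E$. The left side equals $\iint Gg_3\,d\xi\,dv$, where
\[
G(\xi,v)=\int g_1\big(\xi_1,v-h_1(\xi_1,\xi-\xi_1)\big)\,
g_2\big(\xi-\xi_1,v+h_2(\xi_1,\xi-\xi_1)\big)\,d\xi_1 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
G(\xi,v)^2\le\iint g_1(\xi_1,w_1)^2g_2(\xi_2,w_2)^2\,d\xi_1d\xi_2,
\end{equation}
where now $\xi_1$ and $\xi_2$ are independent variables and
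\[
w_1=v-h_1(\xi_1,\xi-\xi_1),\qquad w_2=v+h_2(\xi-\xi_2,\xi_2).
\]
Fix $\xi_1$ and $\xi_2$. Then $\xi$ ranges over an interval, and $w_2-w_1$ is a
function of $\xi$ alone with derivative at least $2\kappa$. Hence
$(\xi,v)\mapsto(w_1,w_2)$ is injective, with Jacobian at least $2\kappa$ in absolute
value. Integrating \eqref{CS} in $(\xi,v)$ gives
$\|G\|_{L^2}^2\le(2\kappa)^{-1}\|g_1\|_{L^2}^2\|g_2\|_{L^2}^2$.
\end{proof}

Write $\zeta_j=(\xi_j,\mu_j,\tau_j)$ and $\sigma_j=\tau_j+\phi(\xi_j,\mu_j)$. Let
$\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, with the measure $d\zeta_1d\zeta_2$, which
is invariant under permutations of the three points.

\begin{Lemma}\label{dyad}
Let $f_j\ge0$ be supported in $D_{N_j,L_j}$, with $\|f_j\|_{L^2}=1$, for $j=1,2,3$.
Put
\[
M=\min_jN_j,\qquad N=\max_jN_j,\qquad L=L_1L_2L_3,\qquad
\Lambda=\int_\Gamma f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3).
\]
Then, for $0<\delta<\frac12$,
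\begin{align}
\Lambda&\lesssim M^{3/4}L^{3/8},\label{crude}\\
\Lambda&\lesssim (N/M)^{\delta}M^{-1/2}N^{-5/2}L^{1/2}.\label{fine}
\end{align}
\end{Lemma}

\begin{proof}
Almost everywhere on $\Gamma$, two of the $\xi_j$ have the same sign. The statement
is symmetric in the indices, and the sets $D_{N_j,L_j}$ are invariant under
$\zeta\mapsto-\zeta$ and under $\mu\mapsto-\mu$. We may therefore restrict the
integral $\Lambda$ to
\[
0<\xi_1\le\xi_2,\qquad \mu_1/\xi_1<\mu_2/\xi_2 .
\]
It then vanishes unless $M=N_1\le N_2\le N_3=N\le2N_2$, which we assume.

\smallskip
\emph{Proof of \eqref{crude}.} By the Cauchy--Schwarz inequality,
$\Lambda^2\le\sup_{\zeta_3}|S(\zeta_3)|$, where $S(\zeta_3)$ is the set of $\zeta_1$
that contribute to the integral for the given $\zeta_3$. In this set $\xi_1$ lies in
an interval of length $M$. For fixed $\xi_1$, the sum $\sigma_1+\sigma_2$ does not
depend on $\tau_1$, and is a quadratic polynomial in $\mu_1$ with leading
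coefficient $\xi_1^{-1}+\xi_2^{-1}\ge(2M)^{-1}$. Since
$|\sigma_1+\sigma_2|\le4\max(L_1,L_2)$, the variable $\mu_1$ lies in a set of
measure $\lesssim(M\max(L_1,L_2))^{1/2}$. For fixed $\xi_1$ and $\mu_1$, the
variable $\tau_1$ lies in a set of measure $\lesssim\min(L_1,L_2)$. Thus
$|S(\zeta_3)|\lesssim M^{3/2}(L_1L_2)^{3/4}$.

\smallskip
\emph{Proof of \eqref{fine} when $6\max_jL_j>N_1N_2^4$.} Let $L_k=\max_jL_j$, so
that $L_k\gtrsim MN^4$. Call the other two indices $i<j$; then $N_i\ge M$ and
$N_j\sim N$. Let $\hat u_i=f_i$, $\hat u_j=f_j$, $\frac1p=\delta$ and
$\frac1q=\frac12-\delta$. By Lemma~\ref{str},
\[
\Lambda\le\|f_i*f_j\|_{L^2}\lesssim\|u_i\|_{L^p_tL^q_{xy}}\|u_j\|_{L^q_tL^p_{xy}}
\lesssim M^{-\delta}N^{-1/2+\delta}(L/L_k)^{1/2},
\]
which gives \eqref{fine}.

\smallskip
\emph{Proof of \eqref{fine} when $6\max_jL_j\le N_1N_2^4$.} Put
\[
P=\xi_1\xi_2(\xi_1+\xi_2),\qquad Q=\xi_1^2+\xi_1\xi_2+\xi_2^2,
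\]
and replace $\mu_1,\mu_2$ by the variables $v\in\R$ and $\rho>0$ defined by
\[
\mu_1=\xi_1(v-\xi_2\rho),\qquad\mu_2=\xi_2(v+\xi_1\rho).
\]
Then $\mu_3=\xi_3v$ and $d\mu_1d\mu_2=P\,dv\,d\rho$. Since $\sum_j\xi_j^5=-5PQ$ and
$\sum_j\mu_j^2/\xi_j=P\rho^2$, the resonant function is
\begin{equation}\label{res}
\Omega:=\sigma_1+\sigma_2+\sigma_3=P(\rho^2-5Q).
\end{equation}
We may thus use $(\xi_1,\xi_2,v,\sigma_1,\sigma_2,\sigma_3)$ as coordinates, with
\[
\rho=\Big(5Q+\frac{\Omega}{P}\Big)^{1/2},\qquad
d\zeta_1d\zeta_2=\frac{1}{2\rho}\,d\xi_1d\xi_2\,dv\,d\sigma_1d\sigma_2d\sigma_3 .
\]

Fix $\sigma_1,\sigma_2,\sigma_3$ with $|\sigma_j|\le2L_j$. On the whole rectangle
$E=[N_1,2N_1]\times[N_2,2N_2]$ we have $|\Omega|\le N_1N_2^4\le PQ$. So $\rho$ is a
smooth function of $(\xi_1,\xi_2)\in E$, with $4Q\le\rho^2\le6Q$ and $\rho\sim N$.
For $j=1,2$,
\begin{equation}\label{mono}
2\rho\,\partial_{\xi_j}(\xi_j\rho)
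=2\rho^2+5\xi_j\partial_{\xi_j}Q
-\frac{\Omega}{P}\Big(1+\frac{\xi_j}{\xi_1+\xi_2}\Big)\ge8Q-2Q=6Q .
\end{equation}
Hence Lemma~\ref{LW} applies to $h_1=\xi_2\rho$ and $h_2=\xi_1\rho$ with
$\kappa\sim N$.

Let $g_j^{\sigma}(\xi,v)=f_j(\xi,\xi v,\sigma-\phi(\xi,\xi v))$. In the new
coordinates, $\prod_jf_j(\zeta_j)$ is
\[
g_1^{\sigma_1}(\xi_1,v-\xi_2\rho)\,g_2^{\sigma_2}(\xi_2,v+\xi_1\rho)\,
g_3^{\sigma_3}(-\xi_1-\xi_2,v).
\]
Moreover $\int\|g_j^\sigma\|_{L^2}^2\,d\sigma\le N_j^{-1}$, because
$d\mu=|\xi|\,dv$. Lemma~\ref{LW} and the Cauchy--Schwarz inequality in each
$\sigma_j$ now give
\[
\Lambda\lesssim N^{-1}N^{-1/2}\prod_{j=1}^3\int_{|\sigma|\le2L_j}
\|g_j^{\sigma}\|_{L^2}\,d\sigma
\lesssim N^{-3/2}\prod_{j=1}^3\Big(\frac{L_j}{N_j}\Big)^{1/2}
\sim M^{-1/2}N^{-5/2}L^{1/2}.\qedhere
\]
\end{proof}

\section{Bilinear estimates}

On $\Gamma$ let $\xi_{\min}=\min_j|\xi_j|$ and $\xi_{\max}=\max_j|\xi_j|$, and define
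\[
A_r=\xi_{\max}+\xi_{\min}^{1/2}\br{\xi_{\max}}^{2r}.
\]
Lemma~\ref{master} shows that this multiplier is bounded. Lemma~\ref{bil}, which
gives the local theory, and Lemma~\ref{comm}, which gives the almost conservation
law, follow by comparison with it.

\begin{Lemma}\label{master}
For $1\le r<\frac54$ there is $\beta=\beta(r)\in(0,\frac12)$ such that
\[
\int_\Gamma A_r\prod_{j=1}^3|\hat u_j(\zeta_j)|\lesssim
\prod_{j=1}^3\|u_j\|_{X_\beta}.
\]
\end{Lemma}

\begin{proof}
Let $\epsilon=\frac1{31}(\frac52-2r)\in(0,\frac1{62}]$ and
$\beta=\frac{1-\epsilon}2$, and assume $\|u_j\|_{X_\beta}=1$. Split each
$|\hat u_j|$ over the sets $D_{N_j,L_j}$. The pieces have $L^2$ norm at most
$L_j^{-\beta}$. Only $O(1)$ triples $(N_1,N_2,N_3)$ contribute for given $M$ and
$N$, since the two largest $|\xi_j|$ are comparable. In the notation of
Lemma~\ref{dyad}, it is therefore enough to bound
\[
\big(N+M^{1/2}\br{N}^{2r}\big)L^{-\beta}\Lambda
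\]
by a quantity that is summable over dyadic $M\le N$ and $L_1,L_2,L_3\ge1$.

For $N\le1$, \eqref{crude} gives the summable bound $M^{3/4}L^{3/8-\beta}$. For
$N>1$, the geometric mean of \eqref{crude} and \eqref{fine} with weights $8\delta$
and $1-8\delta$ gives
\[
\Lambda\lesssim M^{-1/2}N^{-5/2}L^{1/2}\,(M^9N^{21}L^{-1})^{\delta},
\qquad0<\delta<\tfrac18 .
\]
Taking $\delta=\frac1{16}$ and $\delta=\epsilon$ in turn, we get
\[
N\Lambda\lesssim M^{1/16}N^{-3/16}L^{7/16},\qquad
M^{1/2}N^{2r}\Lambda\lesssim M^{9\epsilon}N^{-10\epsilon}L^{1/2-\epsilon}.
\]
Both bounds are summable after multiplication by $L^{-\beta}$.
\end{proof}

\begin{Lemma}\label{bil}
Let $1\le r<\frac54$ and $\beta=\beta(r)$. For $s_1\ge-r$, $s_2\ge0$ and
$-r\le s<0$,
\begin{align}
\|\partial_x(u_1u_2)\|_{X_{-\beta}^{s_1,s_2}}&\lesssim
\|u_1\|_{X_\beta^{s_1,s_2}}\|u_2\|_{X_\beta^{s_1,s_2}},\label{b1}\\
\|\partial_xI(u_1u_2)\|_{X_{-\beta}}&\lesssim
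\|Iu_1\|_{X_\beta}\|Iu_2\|_{X_\beta},\label{b2}\\
\|\partial_x(u^2)\|_{X_{-\beta}^{s_1,0}}&\lesssim
\|u\|_{X_\beta^{-r,0}}\|u\|_{X_\beta^{s_1,0}}.\label{b3}
\end{align}
Here the products are defined by the convolution of the Fourier transforms, which
converges absolutely almost everywhere.
\end{Lemma}

\begin{proof}
On $\Gamma$ we have
\begin{equation}\label{pw}
|\xi_3|\br{\xi_3}^{-r}\br{\xi_1}^r\br{\xi_2}^r\lesssim A_r .
\end{equation}
If $|\xi_3|=\xi_{\min}$, this follows from
$|\xi_3|\br{\xi_3}^{-r}\le|\xi_3|^{1/2}$. Otherwise $|\xi_3|\sim\xi_{\max}$, and the
left side is $\lesssim\xi_{\max}\br{\xi_{\min}}^r$. The last quantity equals
$\xi_{\max}$ if $\xi_{\min}\le1$, and is at most
$\xi_{\min}^{1/2}\xi_{\max}^{r+1/2}\le A_r$ if $\xi_{\min}>1$.

By \eqref{pw}, Lemma~\ref{master} and duality,
\begin{equation}\label{base}
\big\|\,|\xi|\br{\xi}^{-r}\br{\sigma}^{-\beta}(|\hat u_1|*|\hat u_2|)\big\|_{L^2}
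\lesssim\|u_1\|_{X_\beta^{-r,0}}\|u_2\|_{X_\beta^{-r,0}}.
\end{equation}
Any weight with $\omega(\zeta+\zeta')\lesssim\omega(\zeta)\omega(\zeta')$ may be
inserted in all three norms of \eqref{base}. The choice
$\omega=\br{\xi}^{s_1+r}\br{\mu}^{s_2}$ gives \eqref{b1}. The choice
$\omega=\br{\xi}^rm(\xi)$ gives \eqref{b2}. Indeed, this weight is at least $1$, is
nondecreasing in $|\xi|$ and satisfies $\omega(2\xi)\le2^r\omega(\xi)$, so that
$\omega(\xi+\xi')\le2^r\omega(\xi)\omega(\xi')$. Finally, \eqref{b3} follows from
\eqref{base} and $\br{\xi+\xi'}^{s_1+r}\lesssim\br{\xi}^{s_1+r}+\br{\xi'}^{s_1+r}$.
\end{proof}

\begin{Lemma}\label{comm}
Let $-\frac47<s<0$ and $\frac{12}7\le\gamma<2$. There is $\beta'\in(0,\frac12)$ such
that
\[
\Big|\int_{\R^3}Iu\;\partial_xI(u^2)\,dx\,dy\,dt\Big|\lesssim
K^{-\gamma}\|Iu\|_{X_{\beta'}}^3 .
\]
\end{Lemma}

\begin{proof}
Define $r\in[1,\frac54)$ by $2r=\gamma+\frac12$, and let $\beta'=\beta(r)$. The
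integral is the pairing of $X_{\beta'}$ with $X_{-\beta'}$. With
$a(\xi)=\xi\,m(\xi)^2$, it is a constant multiple of
\[
\int_\Gamma a(\xi_3)\prod_{j=1}^3\hat u(\zeta_j)
=\frac13\int_\Gamma\frac{a(\xi_1)+a(\xi_2)+a(\xi_3)}{m(\xi_1)m(\xi_2)m(\xi_3)}
\prod_{j=1}^3\widehat{Iu}(\zeta_j).
\]
The symmetrization is allowed because the left side converges absolutely, by
\eqref{b2} applied to the function with Fourier transform $|\hat u|$.

If $\xi_{\max}\le K$, the numerator is $\xi_1+\xi_2+\xi_3=0$. Let $\xi_{\max}>K$.
Since $a$ is odd and $1$-Lipschitz, the numerator is at most $2\xi_{\min}$ in
absolute value. Also $m(\xi_j)^{-1}\le(\xi_{\max}/K)^{4/7}$. So the fraction is
bounded by
\[
2\xi_{\min}(\xi_{\max}/K)^{\gamma}\le2K^{-\gamma}A_r ,
\]
and Lemma~\ref{master} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let
\[
r=\max(1,-s_1),\qquad\beta=\beta(r),\qquad b=\tfrac34-\tfrac\beta2>\tfrac12,\qquad
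\nu=1-\beta-b>0 .
\]
These numbers are the same for all $s_1\ge-1$. For $J=[0,T]$ with $T\le1$, put
$Y=X_b^{s_1,s_2}(J)$ and
\[
B(u_1,u_2)(t)=-\frac12\int_0^tW(t-t')\,\partial_x(\chi_Ju_1\cdot\chi_Ju_2)(t')\,dt'.
\]
Lemma~\ref{lin} and \eqref{b1} give
\begin{equation}\label{contr}
\|W(t)u_0\|_Y\le C\|u_0\|_{H^{s_1,s_2}},\qquad
\|B(u_1,u_2)\|_Y\le CT^\nu\|u_1\|_Y\|u_2\|_Y .
\end{equation}
Functions with bounded spatial frequency support are dense in $Y$, and for them the
product is the pointwise one. Hence $B$ is the continuous extension of the classical
Duhamel term, and it is compatible with restriction to shorter intervals.

Equation \eqref{duh} reads $u=W(t)u_0+B(u,u)$. If $\|u_0\|_{H^{s_1,s_2}}\le R$ and
$8C^2RT^\nu\le1$, the right side maps the ball of radius $2CR$ in $Y$ into itself,
with Lipschitz constant at most $\frac12$. Its fixed point is a solution, and is a
$2C$-Lipschitz function of $u_0$. It is real if $u_0$ is real, because $\phi$ is odd.

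Let $u$ and $\tilde u$ be any two solutions with the same data. Then
$u-\tilde u=B(u+\tilde u,u-\tilde u)$. By \eqref{contr} they agree on an initial
interval whose length depends only on their norms on the full interval. Finitely
many repetitions give $u=\tilde u$. \qed

\medskip
By uniqueness, solutions on overlapping intervals that agree at the initial point of
the overlap can be joined with a partition of unity in $t$. Each $u_0$ thus has a
maximal solution, defined on an interval $[0,T^*)$. Since the local existence time
depends only on $R$,
\begin{equation}\label{alt}
T^*<\infty\quad\Longrightarrow\quad
\|u(t)\|_{H^{s_1,s_2}}\to\infty\ \text{ as }t\uparrow T^*.
\end{equation}
On compact subintervals of $[0,T^*)$, continuous dependence follows by iterating the
local statement.

\section{Proof of Theorem \ref{T2}}

It remains to show that $T^*=\infty$. We take $r=1$ and $\beta,b,\nu$ as in
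Section 5, and first carry out one time step.

\begin{Lemma}\label{step}
Let $-\frac47<s<0$ and $\frac{12}7\le\gamma<2$. There are $\eta,C_0>0$, independent
of $K$, such that if $u_0\in H^{s,0}$ is real and $\|Iu_0\|_{L^2}\le2\eta$, then
$T^*>1$ and
\[
\|Iu(1)\|_{L^2}^2\le\|Iu_0\|_{L^2}^2+C_0K^{-\gamma}.
\]
\end{Lemma}

\begin{proof}
Let $J=[0,1]$. For each $K$, $\|Iu\|_{X_b(J)}$ is an equivalent norm on
$X_b^{s,0}(J)$. By \eqref{b2}, the bounds \eqref{contr} hold in this norm uniformly
in $K$, with $\|Iu_0\|_{L^2}$ as the norm of the data. For small $\eta$, the
contraction argument therefore gives a solution on $J$ with
$\|Iu\|_{X_b(J)}\lesssim\eta$. By \eqref{alt}, $T^*>1$.

Put $U=\chi_Ju$ and
\[
w(t)=Iu_0-\frac12\int_0^tW(-t')\,\partial_xI(U^2)(t')\,dt'.
\]
Then $w\in H^b_{\rm loc}(\R;L^2)$ by \eqref{b2}, and $w(t)=W(-t)Iu(t)$ on $J$. We have
\[
\|w(1)\|_{L^2}^2-\|w(0)\|_{L^2}^2
=2\operatorname{Re}\int_{\R^3}\partial_tw\;\overline{\chi_Jw}\,dx\,dy\,dt ,
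\]
where the integral is the pairing of $H^{b-1}_t$ with $H^{1-b}_t$. Indeed, this
identity holds for smooth $w$, and both sides are continuous on
$H^b_{\rm loc}(\R;L^2)$ because $0<1-b<\frac12<b$. Since $W(t)$ is unitary and $U$ is
real, it becomes
\[
\|Iu(1)\|_{L^2}^2-\|Iu_0\|_{L^2}^2=-\int_{\R^3}IU\;\partial_xI(U^2)\,dx\,dy\,dt .
\]
By \eqref{lin1}, $\|IU\|_{X_{\beta'}}\lesssim\eta$, and Lemma~\ref{comm} gives the
claim.
\end{proof}

\emph{The case $-\frac47<s_1<0$.} Write $s=s_1$. The condition $s>-\frac47$ says
that $\frac{-5s}{2+s}<2$, so we can fix $\gamma\in[\frac{12}7,2)$ with
$\gamma+\frac{5s}{2+s}>0$. For $0<\lambda\le1$, the function
\[
u_\lambda(x,y,t)=\lambda^4u(\lambda x,\lambda^3y,\lambda^5t)
\]
is a solution with maximal time $\lambda^{-5}T^*$. Since
$\br{\lambda\xi/K}\ge(\lambda/K)\br{\xi}$,
\[
\|Iu_\lambda(0)\|_{L^2}\lesssim\lambda^2\|m(\lambda\xi)\widehat{u_0}\|_{L^2}
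\le\lambda^{2+s}K^{-s}\|u_0\|_{H^{s,0}} .
\]
Thus $\|Iu_\lambda(0)\|_{L^2}\le\eta$ for $\lambda=cK^{s/(2+s)}$, where $c\in(0,1]$
depends on $\|u_0\|_{H^{s,0}}$ but not on $K$. By induction, Lemma~\ref{step} applies
to $u_\lambda(k)$ for each integer $k\ge0$ with $kC_0K^{-\gamma}\le3\eta^2$. Hence
$\lambda^{-5}T^*\ge3\eta^2K^\gamma/C_0$, that is,
\[
T^*\ge\frac{3\eta^2c^5}{C_0}\,K^{\gamma+\frac{5s}{2+s}} .
\]
Letting $K\to\infty$ gives $T^*=\infty$.

\medskip
\emph{The case $s_1\ge0$.} Suppose that $T^*<\infty$. Since $u_0\in H^{-1/2,0}$, the
previous case and uniqueness show that $u$ extends to a global solution in that
space. In particular, $R=\|u\|_{X_b^{-1,0}([0,T^*])}$ is finite. For
$J=[t_0,t_1]\subset[0,T^*)$ with $|J|\le1$, Lemma~\ref{lin} and \eqref{b3} give
\[
\|u\|_{X_b^{s_1,0}(J)}\le C\|u(t_0)\|_{H^{s_1,0}}
+C(T^*-t_0)^\nu R\,\|u\|_{X_b^{s_1,0}(J)} .
\]
Fix $t_0\ge T^*-1$ so close to $T^*$ that $C(T^*-t_0)^\nu R\le\frac12$. Then
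$\|u(t_1)\|_{H^{s_1,0}}\lesssim\|u(t_0)\|_{H^{s_1,0}}$ for all $t_1\in(t_0,T^*)$,
which contradicts \eqref{alt}. \qed

\end{document}
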